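\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bu}{\mathrm{u}}
\newcommand{\bs}{\mathrm{s}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of generic homoclinic transversality in the analytic Hamiltonian Hopf bifurcation}
\author{Claude}
\date{Autonomous unpublished manuscript}

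\begin{document}
\maketitle

\begin{abstract}
Baldom\'a, Mart\'in and Scarcella proved that a generic analytic unfolding of a Hamiltonian Hopf singularity, whose normal form has a homoclinic loop, has transverse homoclinic orbits for all subcritical parameters near the bifurcation. We give a short proof of this theorem, including the asymptotic formula for the exponentially small splitting and the generic non-vanishing of the Stokes constant. We work in coordinates in which the whole loop is a graph. One contraction, valid up to and including the bifurcation value, then gives the invariant manifolds, and one estimate of Fourier coefficients gives their difference.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Generic unfoldings of a Hamiltonian Hopf singularity}

We consider Hamiltonian systems $\dot x=\partial_yH$, $\dot y=-\partial_xH$ near the origin of $\R^2\times\R^2$, and we write
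\[
N=x_1^2+x_2^2,\qquad Q=y_1^2+y_2^2,\qquad S=x_1y_2-x_2y_1 .
\]
An equilibrium is a \emph{Hamiltonian Hopf singularity} if its linearization is not diagonalizable and has double eigenvalues $\pm i\varpi$, $\varpi>0$. After a linear symplectic change, and a reversal of time if needed, the Hamiltonian is
\begin{equation}\label{eq:sing}
\bH_0=\varpi S+\tfrac12N+\Oo_3 ,
\end{equation}
where $\Oo_n$ denotes terms of order at least $n$ in $(x,y)$. Fix any complex polydisc centered at the origin. Let $\mathcal H$ be the set of real analytic functions~\eqref{eq:sing} that are holomorphic and bounded on it, with the supremum norm. An \emph{unfolding} is a family $\bH_\mu=\Oo_2$, real analytic in $(x,y,\mu)$, with $\bH_0\in\mathcal H$. Unfoldings are given the supremum norm on a polydisc in $(x,y,\mu)$. We call $\mu$ \emph{subcritical} if the origin is a complex saddle of $\bH_\mu$.

Our purpose is to give a short proof of the main theorem of~\cite{BMS}.

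\begin{theorem}\label{thm:main}
There is an open set $\mathcal J\subset\mathcal H$, bounded by an analytic hypersurface, such that the following holds for an open and dense set of the unfoldings with $\bH_0\in\mathcal J$. For every subcritical $\mu$ close enough to $0$, the origin has homoclinic orbits that are transverse in the energy level.
\end{theorem}

The set $\mathcal J$ is the same as in~\cite{BMS}: it is defined by the sign of one coefficient of the normal form. The generic conditions are that the eigenvalues unfold nondegenerately and that a Stokes constant $\Theta(\bH_0)$ is not zero. We deduce Theorem~\ref{thm:main} in Section~\ref{sec:transverse} from an asymptotic formula for the splitting, Theorem~\ref{thm:formula}. By Devaney's theorem~\cite{Dev}, the transverse homoclinic orbits give rise to horseshoes with any number of symbols.

\subsection{The point $L_4$ of the restricted three-body problem}

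In the restricted planar circular three-body problem, the Lagrangian point $L_4$ is a Hamiltonian Hopf singularity at the mass ratio $\mu_1=\frac12(1-\frac19\sqrt{69})$. For $\mu_1<\mu\le\frac12$ it is a complex saddle, and the ratio $\eps>0$ between the real and imaginary parts of its eigenvalues satisfies
\begin{equation}\label{eq:epsL4}
\eps^2=\frac{\sqrt{27\mu(1-\mu)}-1}{\sqrt{27\mu(1-\mu)}+1}=\tfrac34\sqrt{69}\,(\mu-\mu_1)+\Oo\big((\mu-\mu_1)^2\big).
\end{equation}
We also recover the application to $L_4$ given in~\cite[Theorem 1.2]{BMS}.\footnote{By~\eqref{eq:epsL4}, $\pi/(2\eps)=\pi\,(3\sqrt{69}\,(\mu-\mu_1))^{-1/2}+o(1)$. This agrees with~\cite[Theorem 2.7]{BMS}, although a different numerical constant is printed in the exponent of~\cite[Theorem 1.2]{BMS}.}

\begin{theorem}\label{thm:L4}
There is a constant $\Theta$ such that, for $\mu-\mu_1>0$ small, the stable and unstable manifolds of $L_4$ intersect, and their angle at the primary homoclinic points, measured as in Section~\ref{sec:L4}, is
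\[
2\eps^{-4}e^{-\pi/(2\eps)}\big(|\Theta|+\Oo(1/|\log\eps|)\big).
\]
\end{theorem}

As in~\cite{BMS}, we do not decide whether $\Theta\neq0$ for this particular Hamiltonian.

\subsection{Exponentially small splitting: earlier work and method}

The normal form is integrable at every order, so the splitting is invisible to perturbation theory. It was studied formally and numerically by Gaiv\~ao and Gelfreich~\cite{GG}. Gaiv\~ao proved Theorem~\ref{thm:main} under a symmetry assumption~\cite{Gai10} and showed that the Stokes constant is generically nonzero~\cite{Gai10,Gai11}. The general case is due to Baldom\'a, Mart\'in and Scarcella~\cite{BMS}. They solve a Hamilton--Jacobi equation in outer domains and continue the solution past a caustic by changing to a flow parametrization and back. They then solve an inner equation, match the two solutions, and straighten the equation for the difference. For genericity they rely on Gaiv\~ao's result.

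Three observations shorten the argument.
\begin{itemize}
\item The function $w=x\cdot y/|y|^2$ is monotone along the homoclinic loop. If $w$ and the polar angle of $y$ are taken as base variables, there is no caustic. The manifolds are graphs all along the loop, and they are found by integrating an ordinary differential equation along half-lines.
\item If complex time is measured from a pole of the loop, this construction makes sense at the bifurcation value too, and depends continuously on the parameter. The outer and inner solutions come from the same contraction, and matching reduces to a comparison of two fixed points.
\item The linear equation for the difference need not be straightened. A direct estimate of its Fourier coefficients on one vertical segment gives the sharp bound, the existence of the Stokes constant and the asymptotic formula.
\end{itemize}

Several ingredients are borrowed. Continuation in complex time up to the poles of the separatrix is Lazutkin's idea~\cite{Laz,Gel}. That the difference of two invariant graphs solves a linear equation is the basis of~\cite{Sau,LMS}. In our coordinates the normal form resembles a conservative Hopf-zero unfolding, and our graphs are analogous to those of Baldom\'a, Castej\'on and Seara~\cite{BCS}. Integrating each mode from the appropriate end of a vertical segment is done in~\cite{BS,GGSZ}. Treating the bifurcation value as an ordinary member of the family is in the spirit of the theory of unfoldings of parabolic points~\cite{MRR}. Proving genericity by analytic dependence and a first order computation is a known device; compare~\cite{Gai11,GGSZ}.

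The proof of Theorem~\ref{thm:main} uses no result from these works. Its only external ingredient is the classical normal form.

\subsection{Structure of the paper}

Section~\ref{sec:loop} introduces the coordinates, states the asymptotic formula and derives Theorems~\ref{thm:main} and~\ref{thm:L4}. Section~\ref{sec:proof} obtains the formula from three propositions, which are proved in Sections~\ref{sec:manifolds} and~\ref{sec:difference}. Section~\ref{sec:generic} shows that the Stokes constant is generically nonzero. Section~\ref{sec:generating}, which is not needed for Theorem~\ref{thm:main}, transfers the formula to the generating functions used in~\cite{BMS}.

\section{The homoclinic loop and its splitting}\label{sec:loop}

We write $\T=\R/2\pi\Z$ and $\T_\sigma=\{\theta\in\C/2\pi\Z:|\Im\theta|<\sigma\}$.

\subsection{Normal form and scaling}

The following result is classical~\cite{vdM}. The dependence on parameters is explained in Appendix~\ref{app}.

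\begin{theorem}\label{thm:NF}
For every unfolding there is an analytic family of local symplectic changes $\Phi_\mu$, fixing the origin, such that
\begin{equation}\label{eq:NF}
\bH_\mu\circ\Phi_\mu=\omega S+\tfrac12N+\tfrac12\nu Q+\tfrac14\gamma Q^2+Z(Q,S)+\Oo_8 ,
\end{equation}
where $Z$ is a linear combination of $QS$, $S^2$ and the cubic monomials in $(Q,S)$. The coefficients are analytic in $\mu$, with $\omega(0)=\varpi$ and $\nu(0)=0$. The changes can be chosen so that $\Phi_0$ is an analytic function of $\bH_0$ alone, equal to the identity when $\bH_0$ already has the form~\eqref{eq:NF}.
\end{theorem}

We regard $\gamma(0)$ as an analytic function $\gamma(\bH_0)$ on $\mathcal H$ and define
\[
\mathcal J=\{\bH_0\in\mathcal H:\gamma(\bH_0)>0\}.
\]
Since $\gamma(\bH_0+bQ^2)=\gamma(\bH_0)+4b$, the boundary of $\mathcal J$ is the analytic hypersurface $\gamma=0$. Moreover, $\mathcal J$ is connected, being the image of $\mathcal H\times(0,\infty)$ under the map $(\bH_0,b)\mapsto\bH_0+\frac14(b-\gamma(\bH_0))Q^2$.

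Assume that $\bH_0\in\mathcal J$ and $\nu'(0)\ne0$. The eigenvalues at the origin are $\pm\sqrt{-\nu}\pm i\omega$, so subcritical means $\nu<0$. Put $\eps=\sqrt{-\nu}/\omega$. Then $\eps^2$ is an analytic coordinate on the parameter line. With $B=\omega\sqrt{2/\gamma}$, replace $(x,y)$ by $(\omega Bx,By)$ and divide the Hamiltonian by $\omega^2B^2$. Up to a constant rescaling of time, we obtain the system with Hamiltonian
\begin{equation}\label{eq:H}
H=S+\tfrac12\big(N-\eps^2Q+Q^2\big)+Z(Q,S)+H_8,\qquad H_8=\Oo_8 ,
\end{equation}
where $Z$ has the same form as before and $H$ is analytic in $(x,y,\eps^2)$ near $0$. We denote by $c=c(\eps^2)$ the coefficient of $Q^3$ in $Z$.

\subsection{Coordinates in which the loop is a graph}

For $y\ne0$ we use the coordinates $(w,Q,\theta,S)$ given by
\begin{equation}\label{eq:coord}
y=\sqrt Q\,(\cos\theta,\sin\theta),\qquad x=wy+\frac SQ\,(y_2,-y_1).
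\end{equation}
Then $N=Qw^2+S^2/Q$ and $x\cdot dy=\frac12w\,dQ-S\,d\theta$. Hence
\begin{equation}\label{eq:Hpolar}
H=S+\tfrac12Q\,(Q+w^2-\eps^2)+\frac{S^2}{2Q}+Z+H_8 ,
\end{equation}
and the equations of motion are
\[
\dot w=2\partial_QH,\qquad \dot Q=-2\partial_wH,\qquad \dot\theta=\partial_SH,\qquad \dot S=-\partial_\theta H .
\]
When $Z=H_8=0$, the homoclinic loop is the graph $S=0$, $Q=\eps^2-w^2$ over $(w,\theta)$, and on it $\dot w=\eps^2-w^2$. We therefore replace $w$ by a coordinate $t$, setting
\begin{equation}\label{eq:rw}
w=\eps\tanh\eps t,\qquad r=\frac{\eps}{\cosh\eps t},\qquad\text{so that}\qquad \frac{dw}{dt}=r^2=\eps^2-w^2 .
\end{equation}
Near the loop, $(t,\theta,S)$ are coordinates on the energy level, and $t$ can serve as time.

\begin{lemma}\label{lem:reduction}
There are $\delta>0$ and a function $F(q,\theta,r,w)$, independent of $\eps$, holomorphic and bounded for $|q|<2$, $\theta\in\T_6$, $|r|,|w|<2\delta$, and real for real arguments, with the following property. Let
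\[
\K(S,\theta,t)=S+r^8F(S/r^6,\theta,r,w).
\]
Then $H=0$ on the hypersurface
\begin{equation}\label{eq:level}
Q=r^2-2cr^4-2r^{-2}\K ,\qquad |S|<2|r|^6 .
\end{equation}
On this hypersurface $\dot t=1+\Oo(r^2)$, and the orbits are given by
\begin{equation}\label{eq:reduced}
\frac{d\theta}{dt}=\partial_S\K=1+r^2\partial_qF,\qquad \frac{dS}{dt}=-\partial_\theta\K=-r^8\partial_\theta F .
\end{equation}
\end{lemma}

\begin{proof}
In~\eqref{eq:Hpolar} substitute
\[
S=r^6q,\qquad \sqrt Q=r\sqrt{1+r^2\chi},\qquad \eps^2=r^2+w^2 .
\]
By~\eqref{eq:coord}, both $x$ and $y$ become $r$ times a holomorphic function of $(\chi,q,\theta,r,w)$. Thus $H_8$ is divisible by $r^8$, and so are $S^2/Q$ and $Z-cr^6$. Since $Q+w^2-\eps^2=r^4\chi$, we get
\[
r^{-6}H=q+\tfrac12\chi+c+r^2E(\chi,q,\theta,r,w).
\]
Here $E$ is holomorphic and bounded for $\chi,q$ in any given discs and $\theta\in\T_6$, provided $r,w$ are small. For small $\delta$, the equation $\chi=-2(q+c)-2r^2E$ therefore has a unique bounded solution $\chi(q,\theta,r,w)$, which is holomorphic. Let $F$ be $E$ evaluated at this solution. Then $Q=r^2+r^4\chi$ is~\eqref{eq:level}.

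Next, $\dot w=2\partial_QH=2r^{-4}\partial_\chi H=r^2(1+\Oo(r^2))$, which gives $\dot t$. Finally, implicit differentiation of $H=0$ gives $d\theta/dw=-\frac12\partial_SQ$ and $dS/dw=\frac12\partial_\theta Q$. Multiplying by $dw/dt=r^2$ yields~\eqref{eq:reduced}.
\end{proof}

\subsection{Transverse homoclinic orbits}\label{sec:transverse}

Let $W^\bu$ and $W^\bs$ be the unstable and stable manifolds of the origin. We measure their distance with the form
\begin{equation}\label{eq:lambda}
\lambda=-\tfrac12Q\,dw-S\,d\theta=x\cdot dy-d\big(\tfrac12wQ\big).
\end{equation}

\begin{theorem}\label{thm:formula}
Let $H$ be as in~\eqref{eq:H}. There is $\Theta\in\C$, depending only on $H|_{\eps=0}$, such that the following holds for every $U>0$ and all small enough $\eps>0$. On
\[
\mathcal D=\{t\in\C:|\Re t|<U/\eps,\ |\Im t|<1\}\times\T_1
\]
there are holomorphic functions $S^\bu,S^\bs$, bounded by $|r|^6$, whose graphs $S=S^*(t,\theta)$ in~\eqref{eq:level} are pieces of $W^*$ for real $(t,\theta)$, $*=\bu,\bs$. On these graphs $\lambda$ has primitives $\Psi^*(t,\theta)$, and $\Delta=\Psi^\bu-\Psi^\bs$ satisfies
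\begin{equation}\label{eq:formula}
\Delta(t,\theta)=e^{-\pi/(2\eps)}\Big(f(\theta-t)+\Oo\big(1/|\log\eps|\big)\Big),\qquad f(\sigma)=i\Theta e^{i\sigma}-i\overline\Theta e^{-i\sigma},
\end{equation}
uniformly on $\mathcal D$.
\end{theorem}

By Cauchy's estimates, \eqref{eq:formula} can be differentiated any number of times at real points. Note that, with $Q^*$ the value of $Q$ on each graph,
\begin{equation}\label{eq:gradDelta}
\partial_\theta\Delta=-(S^\bu-S^\bs),\qquad \partial_t\Delta=-\tfrac12r^2(Q^\bu-Q^\bs).
\end{equation}

The next corollary, proved in Section~\ref{sec:generating}, expresses the result through graphs over the position variables.

\begin{corollary}\label{cor:generating}
Let $(X,Y)=(x,y)+\Oo_5$ be real symplectic coordinates, analytic in $(x,y,\eps^2)$, and let $0<u_0<u_1$. For small $\eps>0$, the above pieces of $W^\bu,W^\bs$ are graphs $X=\nabla\mathcal S^*(Y)$ over the annulus
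\[
Y=Y_0(t,\theta):=r(t)(\cos\theta,\sin\theta),\qquad u_0\le\eps t\le u_1,\quad\theta\in\T .
\]
For a suitable choice of additive constants, the functions $T^*=\mathcal S^*\circ Y_0$ satisfy, for all $k,j\ge0$,
\[
\partial_t^k\partial_\theta^j(T^\bu-T^\bs)=e^{-\pi/(2\eps)}\Big((-1)^kf^{(k+j)}(\theta-t)+\Oo\big(1/|\log\eps|\big)\Big).
\]
\end{corollary}

In~\cite{BMS} the normalization stops at degree five. Continuing it to degree seven changes the coordinates by $\Oo_5$, so the corollary applies. Setting $u=\eps t$ and dividing $T^*$ by $\eps^3$, one obtains the asymptotic formula of~\cite[Theorem 2.7]{BMS}, where our $\eps$ is written $\eps/\omega$.

By Theorem~\ref{thm:NF}, the Stokes constant $\Theta$ is a function of $\bH_0\in\mathcal J$. In Section~\ref{sec:generic} we prove the following.

\begin{proposition}\label{prop:generic}
The function $\Theta:\mathcal J\to\C$ is real analytic and not identically zero.
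\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\mathcal J$ is connected, Proposition~\ref{prop:generic} shows that $\{\Theta\ne0\}$ is open and dense in $\mathcal J$. The condition $\nu'(0)\neq0$ is also open, and it can be achieved without changing $\bH_0$ by adding a small multiple of $\mu Q$. So the unfoldings that satisfy both conditions form an open and dense set.

Take one of them. The section $t=0$ of the energy level is transverse to the flow and has coordinates $(\theta,S)$. It contains the curves $S=S^*(0,\theta)$ of $W^*$. By~\eqref{eq:formula} and~\eqref{eq:gradDelta}, as $\eps\to0$,
\[
e^{\pi/(2\eps)}\,(S^\bu-S^\bs)(0,\theta)\longrightarrow 2\Re(\Theta e^{i\theta})\qquad\text{in }C^1(\T).
\]
The limit has exactly two zeros, both simple. Hence for every small $\eps>0$ the two curves meet at exactly two points, and they do so transversally.
\end{proof}

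\subsection{The splitting at $L_4$}\label{sec:L4}

\begin{proof}[Proof of Theorem~\ref{thm:L4}]
Translate $L_4$ to the origin. Schmidt~\cite{Sch} computed the quartic normal form of the resulting unfolding, and his values give $\gamma>0$ at $\mu=\mu_1$. By~\eqref{eq:epsL4}, $\nu$ has nonzero derivative there. So Theorem~\ref{thm:formula} applies.

The real periodic function $\Delta(0,\cdot)$ has critical points. By~\eqref{eq:gradDelta} they give homoclinic points, which we call primary. We measure the angle after projecting the section $t=0$ to the $y$-plane. There the two curves are $|y|^2=Q^*(0,\theta)$. By~\eqref{eq:level}, $Q^*(0,\theta)=\eps^2+\Oo(\eps^4)$ on $\T_1$. Hence their angle at a common point is
\[
\frac{|\partial_\theta(Q^\bu-Q^\bs)|}{2\eps^2}\,\big(1+\Oo(\eps^2)\big)=\eps^{-4}e^{-\pi/(2\eps)}\big(|f''(\theta)|+\Oo(1/|\log\eps|)\big).
\]
At such a point $f'(\theta)=\Oo(1/|\log\eps|)$. The identity $(f')^2+(f'')^2=4|\Theta|^2$ finishes the proof.
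\end{proof}

\section{Proof of the asymptotic formula}\label{sec:proof}

Fix $U>0$. We shall choose a large number $\kappa$, and we assume $0\le\eps\le1/\kappa$. The letter $C$ denotes constants that depend on $H$ and $U$, but not on $\eps$ or $\kappa$. The constants in $\Oo(\cdot)$ may also depend on $\kappa$.

\subsection{The invariant manifolds in complex time}

Let $L=\pi/(2\eps)$. We measure time from the pole $t=iL$ of~\eqref{eq:rw}, writing $z=t-iL=\xi-i\zeta$ with $\xi,\zeta$ real. We keep the same names for functions of $t$ and of $z$. Then
\begin{equation}\label{eq:rwz}
r=\frac{\eps}{i\sinh\eps z},\qquad w=\eps\coth\eps z .
\end{equation}
These expressions make sense at $\eps=0$, where $r=1/(iz)$, $w=1/z$ and $L=\infty$. So does the system~\eqref{eq:reduced}, which then plays the role of the inner equation. For $\eps>0$, real values of $t$ correspond to $\zeta=L$.

Put $\rho=\rho(\zeta)=\min\{\zeta,2L-\zeta\}$ and
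\[
\Omega^\bu=\{z:\rho>\kappa/2,\ \xi<U\rho\},\qquad \Omega^\bs=\{z:\rho>\kappa/2,\ \xi>-U\rho\}.
\]
For $0<\zeta<2L$ we have
\begin{equation}\label{eq:modr}
|r|^{-2}=\eps^{-2}\big(\sinh^2\eps\xi+\sin^2\eps\zeta\big)\ge\xi^2+(2\rho/\pi)^2 ,
\end{equation}
where the middle term is read as $\xi^2+\zeta^2$ if $\eps=0$. Since $|w|^2\le\eps^2+|r|^2$, it follows that $|r|,|w|\le\delta$ on $\Omega^\bu\cup\Omega^\bs$ when $\kappa$ is large.

The next two propositions are proved in Section~\ref{sec:manifolds}.

\begin{proposition}\label{prop:manifolds}
Let $\kappa$ be large enough. For $0\le\eps\le1/\kappa$ and $*=\bu,\bs$, there is a holomorphic function $S^*=S^*_\eps$ on $\Omega^*\times\T_4$, with zero mean in $\theta$, such that $|S^*|\le|r|^6$ and
\begin{equation}\label{eq:invariance}
\partial_zS^*+\partial_\theta\big[\K(S^*,\theta,z)\big]=0 .
\end{equation}
For $\eps>0$ and real $(t,\theta)$, its graph is contained in $W^*$. The values of $S^*$ do not depend on $\kappa$ or $U$, and $S^*_0$ depends only on $H|_{\eps=0}$.
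\end{proposition}

\begin{proposition}\label{prop:limit}
For $\kappa\le\zeta\le L$, $\theta\in\T_4$ and $*=\bu,\bs$,
\[
|S^*_\eps(-i\zeta,\theta)-S^*_0(-i\zeta,\theta)|\le C\eps .
\]
\end{proposition}

\subsection{The difference on the imaginary axis}

Let $D=S^\bu-S^\bs$, defined on $(\Omega^\bu\cap\Omega^\bs)\times\T_4$. We have $\K(S^\bu,\theta,z)-\K(S^\bs,\theta,z)=(1+a)D$, where
\begin{equation}\label{eq:a}
a=r^2\int_0^1\partial_qF\big(r^{-6}(S^\bs+vD),\theta,r,w\big)\,dv,\qquad |a|\le C\rho^{-2}.
\end{equation}
Subtracting the two equations~\eqref{eq:invariance} gives
\begin{equation}\label{eq:D}
\partial_zD+\partial_\theta\big[(1+a)D\big]=0 .
\end{equation}
Write $D(-i\zeta,\theta)=\sum_{k\ne0}D_k(\zeta)e^{ik\theta}$ and define
\[
\Theta_\eps(\zeta)=e^\zeta D_1(\zeta).
\]
The following estimate is proved in Section~\ref{sec:difference}.

\begin{proposition}\label{prop:modes}
Fix $\kappa$ large enough. Uniformly for small $\eps>0$,
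\begin{align}
|\Theta_\eps(\zeta)-\Theta_\eps(\zeta')|&=\Oo(1/\zeta)\qquad\text{for }\kappa\le\zeta\le\zeta'\le L,\label{eq:first}\\
\sum_{k\ge2}e^{3k}|D_k(L)|&=\Oo(\eps^2e^{-L}).\label{eq:higher}
\end{align}
\end{proposition}

\subsection{The Stokes constant and the end of the proof}

By Proposition~\ref{prop:limit},
\begin{equation}\label{eq:compare}
|\Theta_\eps(\zeta)-\Theta_0(\zeta)|\le C\eps e^\zeta\qquad\text{for }\kappa\le\zeta\le L .
\end{equation}
Letting $\eps\to0$ in~\eqref{eq:first}, we see that $\Theta_0$ satisfies the same estimate for all $\zeta'\geq\zeta\ge\kappa$. Hence it has a limit $\Theta$ at infinity, which depends only on $H|_{\eps=0}$, and
\begin{equation}\label{eq:Stokes}
\Theta_0(\zeta)=\Theta+\Oo(1/\zeta).
\end{equation}
Combining \eqref{eq:first}, \eqref{eq:compare} and~\eqref{eq:Stokes} at $\zeta=\frac12|\log\eps|$ and $\zeta'=L$, we obtain
\begin{equation}\label{eq:ThetaL}
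\Theta_\eps(L)=\Theta+\Oo(1/|\log\eps|).
\end{equation}

We now return to the variable $t$. For small $\eps>0$, the rectangle $|\Re t|<U/\eps$, $|\Im t|<1$ lies in $\Omega^\bu\cap\Omega^\bs$. By~\eqref{eq:level}, on the graph of $S^*$ the form $\lambda$ equals $\K\,dt-S^*d\theta$ plus a form that involves only $t$. It is closed by~\eqref{eq:invariance}, and exact because $S^*$ has zero mean. Choose real analytic primitives $\Psi^*$ such that $\Delta=\Psi^\bu-\Psi^\bs$ has zero mean at $t=0$. Then
\[
\partial_\theta\Delta=-D,\qquad \partial_t\Delta=(1+a)D .
\]
Since $D$ is real for $t=0$ and real $\theta$, we have $D_{-k}(L)=\overline{D_k(L)}$. So \eqref{eq:higher} and~\eqref{eq:ThetaL} give
\begin{equation}\label{eq:t0}
\Delta(0,\theta)=\sum_{k\ne0}\frac ikD_k(L)e^{ik\theta}=e^{-L}\big(f(\theta)+\Oo(1/|\log\eps|)\big),\qquad\theta\in\T_3 .
\end{equation}

Finally, $\Delta$ is constant along the solutions of $d\theta/dt=1+a$, and $|a|\le C\eps^2$ on the rectangle. Given $(t,\theta)\in\mathcal D$, follow the solution through this point along the segment from $t$ to $0$. The segment has length $\Oo(1/\eps)$, so the solution stays in $\T_3$ and ends at $\theta-t+\Oo(\eps)$. Thus
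\[
\Delta(t,\theta)=\Delta\big(0,\theta-t+\Oo(\eps)\big),
\]
and~\eqref{eq:formula} follows from~\eqref{eq:t0}. This proves Theorem~\ref{thm:formula}.\qed

\section{The invariant manifolds}\label{sec:manifolds}

We treat the case $*=\bu$. For $*=\bs$, replace the half-line $\tau\le0$ by $\tau\ge0$ throughout. By Cauchy's estimates, the first and second derivatives of $F$ are bounded for $|q|\le1$, $\theta\in\T_5$, $|r|,|w|\le\delta$.

\subsection{Proof of Proposition~\ref{prop:manifolds}}

If $z\in\Omega^\bu$, then $z+\tau\in\Omega^\bu$ for all $\tau\le0$, and
\begin{equation}\label{eq:halfline}
|r(z+\tau)|\le C|r(z)|,\qquad \int_{-\infty}^0|r(z+\tau)|^2\,d\tau\le\frac C\kappa .
\end{equation}
Both bounds follow from~\eqref{eq:modr}. For the first one, note that on a horizontal line $|r|$ is a decreasing function of $|\xi|$. For $0\le\xi<U\rho$ it is comparable to its maximum, since $\eps\xi\le U\pi/2$ and so $\sinh\eps\xi\le C\eps\rho\le C\sin\eps\zeta$. The case $\eps=0$ is immediate.

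Fix $(z,\theta)\in\Omega^\bu\times\T_4$. We look for a solution of~\eqref{eq:reduced} along the half-line $z+\tau$, $\tau\le0$, in the form
\[
\theta(\tau)=\theta+\tau+\varphi(\tau),\qquad S(\tau)=r(z+\tau)^6q(\tau),
\]
with $\varphi(0)=0$ and $q$ bounded. Let $\mathcal B$ be the closed unit ball, for the supremum norm, in the space of bounded continuous pairs $(\varphi,q):(-\infty,0]\to\C^2$. Define on it
\begin{equation}\label{eq:T}
\mathcal T_\eps(\varphi,q)(\tau)=\left(\int_0^\tau r(z+\tau')^2\,\partial_qF\,d\tau',\ -\int_{-\infty}^\tau\frac{r(z+\tau')^8}{r(z+\tau)^6}\,\partial_\theta F\,d\tau'\right),
\end{equation}
where the derivatives of $F$ are evaluated at
\[
\big(q(\tau'),\ \theta+\tau'+\varphi(\tau'),\ r(z+\tau'),\ w(z+\tau')\big).
\]
A fixed point of $\mathcal T_\eps$ gives a solution of~\eqref{eq:reduced}. By~\eqref{eq:halfline}, both kernels in~\eqref{eq:T} are bounded by $C|r(z+\tau')|^2$. Therefore the size of $\mathcal T_\eps$ on $\mathcal B$ and its Lipschitz constant are at most $C/\kappa$. We take $\kappa$ so large that this is at most $\frac12$. Then $\mathcal T_\eps$ has a unique fixed point $(\varphi,q)\in\mathcal B$, of norm at most $\frac12$, and we define
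\[
S^\bu(z,\theta)=r(z)^6q(0).
\]
Clearly $|S^\bu|\le|r|^6$. The iterates $\mathcal T_\eps^n(0)$ are holomorphic in $(z,\theta)$ and converge uniformly, so $S^\bu$ is holomorphic. The operator does not involve $\kappa$ or $U$. For $\eps=0$ it involves $F$ only on $r^2+w^2=0$, hence only $H|_{\eps=0}$.

For small $\tau<0$, the pair $(\varphi(\tau+\cdot)-\varphi(\tau),\,q(\tau+\cdot))$ belongs to $\mathcal B$ and is the fixed point associated with $(z+\tau,\theta(\tau))$. Hence $S^\bu(z+\tau,\theta(\tau))=S(\tau)$. Differentiating at $\tau=0$ gives
\[
\partial_zS^\bu+\partial_S\K\,\partial_\theta S^\bu=-\partial_\theta\K ,
\]
which is~\eqref{eq:invariance}. By this equation the mean of $S^\bu$ does not depend on $z$. It tends to $0$ as $\xi\to-\infty$, so it vanishes.

If $\eps>0$ and $(t,\theta)$ is real, the fixed point is real. Along the corresponding orbit $Q=r^2(1+\Oo(r^2))$, $|S|\le r^6$, $|w|\le\eps$ and $\dot t=1+\Oo(r^2)$. By~\eqref{eq:coord}, the orbit tends to the origin in negative time, so it lies in $W^\bu$.\qed

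\subsection{Proof of Proposition~\ref{prop:limit}}

Let $z=-i\zeta$ with $\kappa\le\zeta\le L$. The operators $\mathcal T_\eps$ and $\mathcal T_0$ act on the same ball and are built from the same function $F$. They differ only through $r$ and $w$, which we now label by $\eps$. Write $z'=z+\tau'$.

The functions $1/\sinh v-1/v$ and $\coth v-1/v$ are bounded on the strip $|\Im v|\le\pi/2$. By~\eqref{eq:rwz},
\begin{equation}\label{eq:rclose}
|r_\eps(z')-r_0(z')|+|w_\eps(z')-w_0(z')|\le C\eps .
\end{equation}
So the factors $\partial_qF$ and $\partial_\theta F$ in~\eqref{eq:T} change by at most $C\eps$.

By \eqref{eq:modr} and~\eqref{eq:halfline}, the kernels of both operators are bounded by $C|z'|^{-2}$. In the second kernel we have $|z+\tau|\le|z'|$. If $\eps|z'|\le1$, then $|r_\eps/r_0-1|\le C\eps^2|z'|^2$ at every point that occurs in the kernels. In all cases, therefore, the kernels of $\mathcal T_\eps$ and $\mathcal T_0$ differ by at most $C\min\{\eps^2,|\tau'|^{-2}\}$. The integral of this bound is at most $C\eps$.

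It follows that $\|\mathcal T_\eps-\mathcal T_0\|\le C\eps$ on $\mathcal B$. Both operators are $\frac12$-contractions, so their fixed points differ by at most $2C\eps$. Together with~\eqref{eq:rclose}, this proves the proposition.\qed

\section{The difference between the manifolds}\label{sec:difference}

We prove Proposition~\ref{prop:modes}. Let $\eps>0$, and restrict all functions to the segment $z=-i\zeta$, $\kappa\le\zeta\le2L-\kappa$. A subscript $k$ denotes the $k$-th Fourier coefficient in $\theta$. Equation~\eqref{eq:D} becomes
\begin{equation}\label{eq:modes}
\frac{dD_k}{d\zeta}=-kD_k-k\,(aD)_k .
\end{equation}
Since $D$ and $\rho^2a$ are bounded by $C$ on $\T_4$,
\[
|D_k|\le Ce^{-4|k|},\qquad |a_k|\le C\rho^{-2}e^{-4|k|}.
\]
Define
\[
m_k=\sup_\zeta e^{\rho(\zeta)}|D_k(\zeta)|,\qquad m=\sum_{k}e^{3|k|}m_k .
\]
We have $m_0=0$, and $m$ is finite because $\rho\le L$. The main point is to bound $m$ independently of $\eps$. With $b_k=C\sum_je^{-4|k-j|}m_j$,
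\begin{equation}\label{eq:bk}
|(aD)_k|\le b_k\,\rho^{-2}e^{-\rho},\qquad \sum_ke^{3|k|}b_k\le Cm .
\end{equation}

For $k\ge1$ we integrate~\eqref{eq:modes} from the end $\zeta=\kappa$:
\[
D_k(\zeta)=e^{-k(\zeta-\kappa)}D_k(\kappa)-k\int_\kappa^\zeta e^{-k(\zeta-\zeta')}(aD)_k(\zeta')\,d\zeta' .
\]
Using $\rho(\zeta)\le\zeta$ and $\rho(\zeta)-\rho(\zeta')\le\zeta-\zeta'$, we get
\begin{equation}\label{eq:key}
e^{\rho(\zeta)}|D_k(\zeta)|\le Ce^{\kappa}e^{-4k}e^{-(k-1)(\zeta-\kappa)}+b_kI_k(\zeta),
\end{equation}
where
\[
I_k(\zeta)=k\int_\kappa^\zeta e^{-(k-1)(\zeta-\zeta')}\rho(\zeta')^{-2}\,d\zeta' .
\]
Now $I_1\le2/\kappa$, and $I_k\le2/\kappa^2$ for $k\ge2$. Hence
\[
m_k\le Ce^\kappa e^{-4|k|}+\frac2\kappa\,b_k .
\]
The same bound holds for $k\le-1$, by integrating from the other end $\zeta=2L-\kappa$. Summing with the weights $e^{3|k|}$ and using~\eqref{eq:bk}, we obtain $m\le Ce^\kappa+Cm/\kappa$. We fix $\kappa$ so large that $C/\kappa\le\frac12$. Then $m\le2Ce^\kappa$, so $\sum_ke^{3|k|}b_k=\Oo(1)$ uniformly in $\eps$.

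For $\zeta\le L$ we have $\rho=\zeta$, so \eqref{eq:modes} and~\eqref{eq:bk} give
\[
\left|\frac{d\Theta_\eps}{d\zeta}\right|=e^\zeta|(aD)_1|\le\frac{b_1}{\zeta^2}.
\]
This implies~\eqref{eq:first}. For $k\ge2$, splitting the integral at $L/2$ gives $I_k(L)\le2e^{-L/2}+8L^{-2}=\Oo(\eps^2)$. Summing~\eqref{eq:key} at $\zeta=L$ over $k\ge2$, with the weights $e^{3k}$, proves~\eqref{eq:higher}.\qed

\section{The Stokes constant is generically nonzero}\label{sec:generic}

We prove Proposition~\ref{prop:generic}. Near any point of $\mathcal J$, the normalization and the scaling extend holomorphically to complex Hamiltonians $\bH_0$. They produce a function $H^0$ of the form~\eqref{eq:H} with $\eps=0$, which depends holomorphically on $\bH_0$ and is uniformly bounded on a fixed polydisc. Consider the family $H^0-\frac12\eps^2Q$. The construction of $F$ and $S^*$ and the estimates leading to~\eqref{eq:Stokes} do not use that the Hamiltonian is real, and their constants are uniform in $\bH_0$. The iterates of~\eqref{eq:T} are holomorphic in $\bH_0$ and converge uniformly, so $\Theta_0(\zeta)$ is holomorphic in $\bH_0$ for each $\zeta$. By~\eqref{eq:Stokes}, $\Theta$ is a uniform limit of these functions. Hence it is holomorphic too.

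To see that $\Theta\not\equiv0$, consider
\[
\bH_0=S+\tfrac12(N+Q^2)+\alpha\,Q^4y_1\in\mathcal J,\qquad\alpha\in\R .
\]
This Hamiltonian is already normalized and scaled. For $\alpha=0$ it does not depend on $\theta$, so $S_0^\bu=S_0^\bs=0$. At $\alpha=0$, $S=0$ we have $Q=r^2$, $\partial_QH=r^2/2$, $\partial_SH=1$ and $\partial_\alpha H=r^9\cos\theta$. By~\eqref{eq:level} and implicit differentiation,
\[
\partial_S\K=1,\qquad \partial_\alpha\K=r^9\cos\theta
\]
there. So the fixed point of~\eqref{eq:T} at $\alpha=0$ is $(0,0)$. Differentiate the fixed point equations for $*=\bu,\bs$ at $\alpha=0$, where $\partial_\theta F\equiv0$. Since $r(-i\zeta+\tau)=(\zeta+i\tau)^{-1}$, we find
\[
\partial_\alpha D(-i\zeta,\theta)\big|_{\alpha=0}=\int_{-\infty}^{\infty}\frac{\sin(\theta+\tau)}{(\zeta+i\tau)^9}\,d\tau .
\]
Taking the first Fourier coefficient and computing the residue,
\[
\partial_\alpha\Theta_0(\zeta)\big|_{\alpha=0}=\frac1{2i}\int_{-\infty}^\infty\frac{e^{\zeta+i\tau}}{(\zeta+i\tau)^9}\,d\tau=\frac{\pi}{i\,8!}.
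\]
The convergence $\Theta_0(\zeta)\to\Theta$ is uniform for small complex $\alpha$. Hence $\partial_\alpha\Theta|_{\alpha=0}=\pi/(i\,8!)\ne0$.\qed

\section{Generating functions over the position variables}\label{sec:generating}

We prove Corollary~\ref{cor:generating}. Take $U=2u_1$ and work on the part of $\mathcal D$ where $\eps\Re t>u_0/2$. We shrink this domain by a small fixed margin whenever we invert a map or use Cauchy's estimates. Let $P^*(t,\theta)\in\C^4$ be the point of the graph of $S^*$ over $(t,\theta)$.

On this domain $|r|$ is of order $\eps$, and $|d(r^2)/dt|=2|w||r|^2$ is of order $\eps^3$. At $P^*(t,\theta)$ we have $Y_1^2+Y_2^2=r(t)^2+\Oo(\eps^4)$, and the polar angle of $Y$ is $\theta+\Oo(\eps^4)$. Therefore
\[
Y\circ P^*=Y_0\circ\Xi^*,\qquad \Xi^*=\mathrm{id}+\Oo(\eps),
\]
with $\Xi^*$ holomorphic and hence invertible. This shows that the manifolds are graphs over $Y$.

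By~\eqref{eq:lambda}, $X\cdot dY=\lambda+dG$ for a holomorphic function $G$ near the graphs. Given $p=(t,\theta)$, put $p^*=(\Xi^*)^{-1}(p)$. The function
\[
T^*(p)=\Psi^*(p^*)+G(P^*(p^*))
\]
is a primitive of $X\cdot dY$ on the graph, so it is the required generating function.

Consider the closed curve that goes from $P^\bs(p^\bs)$ to $P^\bs(p^\bu)$ in the graph of $S^\bs$, then to $P^\bu(p^\bu)$ with $(w,\theta)$ constant, and then back to $P^\bs(p^\bs)$ with $Y$ constant. On the first side $\lambda=d\Psi^\bs$, on the second $\lambda=0$, and on the third $\lambda=-dG$. Hence
\[
T^\bu(p)-T^\bs(p)=\Delta(p^\bu)+\oint\lambda=\Delta(p^\bu)+\oint x\cdot dy .
\]
By \eqref{eq:formula} and~\eqref{eq:gradDelta}, both $P^\bu-P^\bs$ and $p^\bu-p^\bs$ are $\Oo(\eps^{-n}e^{-L})$ for some fixed $n$. Increasing $n$ if necessary, the curve can be taken of length $\Oo(\eps^{-n}e^{-L})$, so the last integral is $\Oo(\eps^{-2n}e^{-2L})$. Since $p^\bu=p+\Oo(\eps)$, formula~\eqref{eq:formula} also holds for $T^\bu-T^\bs$ on the complex domain. Cauchy's estimates give the derivatives.\qed

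\appendix
\section{Dependence of the normal form on the Hamiltonian}\label{app}

Let $K=\varpi S+\frac12N$. Let $\mathcal P_n$ be the space of homogeneous polynomials of degree $n$ in $(x,y)$, and $\mathcal N_n\subset\mathcal P_n$ the subspace of polynomials in $Q$ and $S$. The classical fact behind Theorem~\ref{thm:NF} is the decomposition~\cite{vdM}
\[
\mathcal P_n=\{K,\mathcal P_n\}\oplus\mathcal N_n .
\]
The operators $\{\varpi S,\cdot\}$ and $\{\frac12N,\cdot\}$ are the semisimple and nilpotent parts of $\{K,\cdot\}$. So the kernel of $\{K,\cdot\}$ is the intersection of their kernels, and it does not depend on $\varpi$. Fix a complement $\mathcal C_n$ of this kernel in $\mathcal P_n$. Then
\[
\mathcal C_n\times\mathcal N_n\to\mathcal P_n,\qquad (V,R)\mapsto\{K,V\}+R
\]
is an isomorphism, and it remains one if $K$ is replaced by a nearby quadratic form, real or complex.

Let $\phi_V$ be the time-one map of $V$. For $n=2$, the inverse function theorem writes every quadratic form near $K$ as $(K+R)\circ\phi_V$. This normalizes the quadratic part. For $n=3,\dots,7$ in turn, there is a unique $V\in\mathcal C_n$ such that composing with $\phi_V$ brings the terms of degree $n$ into $\mathcal N_n$, and this leaves the lower terms unchanged. Each $V$ is a holomorphic function of finitely many Taylor coefficients of the Hamiltonian, and it vanishes if those terms are already normalized. On a small polydisc, $\phi_V$ depends holomorphically on $V$. This gives the dependence on $\mu$ and on $\bH_0$ stated in Theorem~\ref{thm:NF} and used in Section~\ref{sec:generic}.

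\end{document}
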